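\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\begin{document}
\begin{titlepage}
\bigskip\bigskip
\centerline{\large\bf The Reach of Wilson Lines:}
\bigskip
\centerline{\large\bf Deep Holes and the Heterotic String Gas}
\bigskip\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip\bigskip
\begin{abstract}
We determine the Hagedorn temperature of the free heterotic string gas for an arbitrary Wilson line on the thermal circle, in ten dimensions and in every Narain compactification. In ten dimensions it is fixed by the distance from the Wilson line to the gauge lattice. We show that a Wilson line which avoids tachyons, however it depends on temperature, must reach a deep hole of the lattice at $T_*=1/\pi\sqrt{2\alpha'}$. The hole is unique and preserves $SO(16)\times SO(16)$. The gas has a ninth order transition there, and no smooth choice of Wilson line makes its free energy smooth. We prove analytically that the free energy at $T_*$ is positive and the entropy negative, so no Wilson line makes either ten-dimensional gas both tachyon-free and thermodynamically stable. We conclude with lower dimensions, where the Hagedorn-free Wilson lines form a set of less than full Hausdorff dimension. We construct among them a nine-dimensional gas with real analytic free energy and positive entropy at every temperature.
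\end{abstract}
\end{titlepage}

\section{Introduction}

This paper argues that the removal of the Hagedorn transition by Wilson lines is a problem in the geometry of the heterotic charge lattice, and that in ten dimensions it can be solved completely. Our starting point is the proposal of Chaudhuri \cite{chaudhuri} that a temperature-dependent Wilson line gives the two supersymmetric heterotic strings a common tachyon-free thermal state with gauge group $SO(16)\times SO(16)$. That state was argued to have positive specific heat, and a Kosterlitz-Thouless transition at $T_C=1/\pi\sqrt{\alpha'}$ with all derivatives of the free energy continuous. We will ask which Wilson lines can remove the tachyon, and what thermodynamics they allow.

The limiting temperature of Hagedorn came from the exponential growth of the hadron spectrum. In string theory the free energy is a torus amplitude on a Euclidean time circle \cite{torus}, and the same temperature is the point at which a winding mode becomes tachyonic \cite{hagedorn}. A Wilson line, or imaginary chemical potential, shifts the mass of this mode. Soon after the discovery of the $O(16)\times O(16)$ string \cite{agm}, it was found that such shifts connect it to the supersymmetric strings \cite{it,gv}. Blum and Dienes \cite{bd} studied an interpolation that is tachyon-free at all radii, found the two radii at which it has extra massless states, and evaluated its vacuum energy numerically.

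Dienes, Lennek and Sharma \cite{dls} later computed the Hagedorn temperatures of a list of discrete thermal Wilson lines and explored the free energy between them. Fraiman, Gra\~na, Parra de Freitas and Sethi \cite{fgps} constructed the full moduli space on a circle and evaluated the potential numerically at its special points, including ``knife edges'' that border tachyonic regions. Their classification of maximal enhancements has now been extended to eight dimensions. Hagedorn-free type II ensembles were built from Kaluza-Klein and $B$-field holonomies in \cite{akpt}. Most recently, Bedroya, Patino and Steinhardt \cite{bps} derived bounds on Scherk-Schwarz potentials from the positivity of entropy and specific heat at trivial holonomy.

The tachyon-free interpolation and its massless spectrum are therefore known. What we add is a treatment of {\em all} Wilson lines. Section 3 gives the Hagedorn temperature in closed form. Sections 4--6 show that every tachyon-free choice in ten dimensions passes through one point, is singular there, and has negative entropy there. Thus the $SO(16)\times SO(16)$ state of \cite{chaudhuri} is forced, but it can be neither smooth nor stable. Section 7 shows that smoothness and positive entropy are both attainable in nine dimensions. To our knowledge these statements are new.

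We work at one loop, with the standard modular invariant amplitude on a thermal circle. The detailed account in \cite{chaudhuri} also orbifolds Euclidean time, which we do not do. A trace with a Wilson line is not a sum of positive weights, so the signs of $S=-dF/dT$ and $C=T\,dS/dT$ have to be calculated.

\section{The Worldsheet Representation of the Free Energy}

Set $\alpha'=1$ and consider the heterotic string in $D=10-d$ dimensions. Its charge lattice $\Gamma$ is even and self-dual, of signature $(16+d,d)$, with norm $P^2=P_L^2-P_R^2$. For $d=0$ it is $E_8\oplus E_8$ or $D_{16}^+$. We insert $e^{2\pi iA\cdot P}$ in the thermal trace, with $A\in(\Gamma\otimes\R)/\Gamma$. Constant $A$ corresponds to a gauge potential proportional to $1/\beta$. We allow $A$ to be any function of $T=1/\beta$, and write
\beq
R=\frac{\beta}{2\pi},\qquad y=\sqrt2\,R=\frac{T_*}{T},\qquad T_*=\frac{1}{\pi\sqrt2}.
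\eeq

Thermal momentum $n$ and winding $w$ are correlated with the right-moving $SO(8)$ conjugacy class \cite{hagedorn,gv,dls}. For even $w$ the class is $V$ if $n\in\Z$ and $S$ if $n\in\Z+\frac12$. For odd $w$ it is $C$ if $n\in\Z$ and $O$ if $n\in\Z+\frac12$. The classes $V$ and $O$ are bosonic. With
\beq
\delta=P+wA,\qquad k=n-A\cdot P-\tfrac12wA^2,\qquad p_{L,R}=\frac ky\pm\frac{wy}2,
\label{charges}
\eeq
the weights are
\beq
h_L=\tfrac12(\delta_L^2+p_L^2)+N-1,\qquad h_R=\tfrac12(\delta_R^2+p_R^2)+\bar N-\nu .
\label{weights}
\eeq
Here $N,\bar N$ are non-negative integers, and $\nu=\frac12$ in the class $O$ and zero otherwise. Since $\delta^2+2kw=P^2+2nw$, level matching is independent of $y$ and $A$. A level-matched state has $m^2=4h_L=4h_R$. The free energy density is
\beq
F=-\frac{T}{2(2\pi)^{D-1}}\int_{\cal F}\frac{d^2\tau}{\tau_2^{(D+1)/2}}\,Z,\qquad
Z={\rm Tr}\,(-1)^{\bf F}q^{h_L}\bar q^{\,h_R},
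\label{free}
\eeq
where $q=e^{2\pi i\tau}$, ${\cal F}$ is the fundamental domain, and $\tau_1$ is integrated first. Tachyons occur only in the class $O$, so their contributions cannot cancel. Hence $F$ is finite exactly when there are none.

We will need the local form of $F$ for $D=10$. At the tachyon-free points near a tachyon-free point $(y_0,A_0)$,
\beq
F=({\rm real\ analytic\ in\ }y,A)+\frac{T}{30240\,\pi^4}\sum_s(-1)^{{\bf F}_s}\,m_s^9 ,
\label{local}
\eeq
where $s$ runs over the finitely many level-matched states that are massless at $(y_0,A_0)$. To see this, cut ${\cal F}$ at $\tau_2=1$. In a small complex neighborhood of $(y_0,A_0)$, the real part of $\delta^2+p_L^2+p_R^2$ stays above $1-\epsilon$ times its value at the center. The sum over states then converges uniformly on the compact part. It also converges uniformly for $\tau_2\ge1$, after level matching, once the massless states are removed. Each of those contributes
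\[
\int_1^\infty d\tau_2\,\tau_2^{-11/2}e^{-\pi m^2\tau_2}=-\frac{32\sqrt\pi}{945}\,(\pi m^2)^{9/2}+({\rm entire\ in\ }m^2),
\]
which gives (\ref{local}).

\section{The Hagedorn Temperature}

Let $T_H(A)$ be the infimum of the temperatures at which there is a tachyon. We call $A$ {\em Hagedorn-free} if there is no such temperature. For every $d$ we will show that
\beq
\frac{T_*}{T_H(A)}=\sup_{w,P}\ \frac{\sqrt{2-(P+wA)_L^2}+\sqrt{1-(P+wA)_R^2}}{w}.
\label{TH}
\eeq
{\em The supremum is over odd $w>0$ and $P\in\Gamma$ with $P^2\equiv1\pmod w$ for which both radicands are positive.} An empty supremum is zero.

By (\ref{weights}), a tachyon is in the class $O$ and has $N=\bar N=0$. Charge conjugation lets us take $w>0$. Level matching reads $P^2+2nw=1$. Because $1-P^2$ is odd, this has a solution $n\in\Z+\frac12$ exactly when $w$ divides $P^2-1$. Put $a^2=2-\delta_L^2$ and $b^2=1-\delta_R^2$. Then
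\[
\tfrac12m^2=p_L^2-a^2=p_R^2-b^2,\qquad p_L-p_R=wy ,
\]
so $p_L+p_R=(a^2-b^2)/wy$. Eliminating the momenta gives
\beq
m^2=\frac{\big[w^2y^2-(a+b)^2\big]\big[w^2y^2-(a-b)^2\big]}{2w^2y^2}.
\label{heron}
\eeq
A negative $m^2$ requires $a^2>0$ and $b^2>0$. Given these, it occurs exactly for $|a-b|<wy<a+b$. This proves (\ref{TH}).

In ten dimensions $b=1$. Let $\Delta(A)$ be the Euclidean distance from $A$ to $\Gamma$, and suppose $\Delta^2<2$. The congruence is empty for $w=1$, so the nearest lattice point gives a tachyon on the interval
\beq
\big|1-\sqrt{2-\Delta^2}\big|<y<1+\sqrt{2-\Delta^2}.
\label{window}
\eeq
Higher windings contribute at most $(1+\sqrt2)/3<1$ to (\ref{TH}). Therefore
\beq
T_H(A)=\frac{T_*}{1+\sqrt{2-\Delta(A)^2}}\qquad(\Delta^2<2).
\label{TH10}
\eeq
For $\Delta=0$ this is the usual heterotic value. The values $T_*/2$ and $T_*$, also found in \cite{dls}, correspond to $\Delta^2=1$ and $\Delta^2\to2$.

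Notice that the interval (\ref{window}) always contains $y=1$. Letting $A$ vary with temperature therefore cannot evade it: at $T_*$ the Wilson line must have $\Delta^2\ge2$.

\section{Deep Holes of the Gauge Lattice}

A point as far as possible from a lattice is called a deep hole. {\em Both gauge lattices have $\Delta^2\le2$. Up to Weyl reflections and lattice translations, equality holds only at}
\beq
A_*=(1,0^7;1,0^7)\ \ {\rm for}\ E_8\oplus E_8,\qquad A_*=\big((\tfrac12)^8,0^8\big)\ \ {\rm for}\ D_{16}^+ .
\label{holes}
\eeq
For $E_8\oplus E_8$ this follows from the fact that $E_8$ has covering radius 1, with all deep holes equivalent to $(1,0^7)$ \cite{cs}.

For $D_{16}^+$, let $a_i$ be the distance from the coordinate $A_i$ to $\Z$, and let $b_i=\frac12-a_i$. Denote their minima by $a_0$ and $b_0$. Round $A$ to the nearest integer point. If the parity is wrong, round the worst coordinate the other way, at a cost $2b_0$. Doing the same in the spinor coset, we obtain
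\beq
\Delta^2\le\sum a_i^2+2b_0,\qquad \Delta^2\le\sum b_i^2+2a_0 .
\label{round}
\eeq
Suppose $\Delta^2\ge2$, and let $p$ of the $a_i$ exceed $\frac14$. If $p=0$, the first bound is at most $16(\frac12-b_0)^2+2b_0$ with $\frac14\le b_0\le\frac12$, hence at most $\frac32$. If $1\le p\le4$, it is at most $p(\frac12-b_0)^2+\frac1{16}(16-p)+2b_0$ with $0\le b_0\le\frac14$. By convexity this is at most $\frac74$. Thus at least five $a_i$ exceed $\frac14$, and by symmetry so do at least five $b_i$. It follows that $\sum a_ib_i\ge\frac54(a_0+b_0)$. Adding the two bounds (\ref{round}),
\[
4\le2\Delta^2\le4-2\sum a_ib_i+2(a_0+b_0)\le4-\tfrac12(a_0+b_0).
\]
Hence $a_0=b_0=0$ and every $a_ib_i$ vanishes. By (\ref{round}), exactly eight coordinates are half-integers and eight are integers. Translations in $D_{16}$, permutations and even sign changes bring such a point to $A_*$, which does have $\Delta^2=2$.

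In both cases $A_*^2=2$ and $2A_*\in\Gamma$, and the roots with integer $A_*\cdot P$ form $D_8\oplus D_8$. For odd $w$ we have $\Gamma+wA_*=\Gamma+A_*$, so $\delta^2\ge2$ and $A_*$ is Hagedorn-free. The coset $\Gamma+A_*$ has 256 vectors $v$ of norm 2. They are $(\pm e_i;\pm e_j)$ in the first case, and spinor weights of either $D_8$ in the second. They come in opposite pairs and span $\R^{16}$.

The $E_8\times E_8$ string also admits holonomies that exchange the two factors. Any of these is conjugate to the exchange accompanied by a Wilson line $A$ in one factor. The singly wound sector then contains one $E_8$ current algebra on a string of twice the length, with lowest weight $\frac12+\frac14\,{\rm dist}(A,E_8)^2\le\frac34$. Level matching fixes its thermal momentum, and (\ref{heron}) applies with $b=1$ and $\frac12\le a^2\le1$. There is again a tachyon at $y=1$.

In summary, {\em at $T=T_*$ each ten-dimensional gas is tachyonic for every holonomy in its gauge group except the single conjugacy class of $A_*$, which is tachyon-free at all temperatures.}

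\section{The Ninth Order Transition}

We first hold $A=A_*$ fixed. Massless winding modes are known to produce weak transitions whose order depends on the dimension \cite{dl,akpt}. Here all the singularities can be written down.

We have $k\in\frac12\Z$, and a state with $w=0$ is massless either at all temperatures or at none. In the class $O$, masslessness requires $\delta^2=2$, $p_L=0$ and $w^2y^2=1$. Then $k=-1/2w$, so $w=\pm1$ and $y=1$. This gives 512 real scalars. In the other classes a massless state has $p_R=0$ and $\delta^2+w^2y^2+2N=2$. For $w\neq0$ this forces $\delta=0$, $w$ even and $k=1/w$. So $w=\pm2$ and $y=1/\sqrt2$, which is the temperature $T_C=\sqrt2\,T_*$. These states have half-integer $n$, and they are 16 fermions. Both sets agree with the spectrum found in \cite{bd}.

The masses are $\pi|T^2-T_*^2|/T$ and $\pi|T^2-T_C^2|/T$, respectively. Equation (\ref{local}) gives
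\beq
F=F_{\rm an}(T)+\frac{16\pi^5}{945}\,\frac{|T^2-T_*^2|^9}{T^8}-\frac{\pi^5}{1890}\,\frac{|T^2-T_C^2|^9}{T^8},
\label{exact}
\eeq
with $F_{\rm an}$ real analytic for all $T>0$. {\em There are exactly two transitions.} Eight derivatives of $F$ are continuous. The ninth jumps by $3\cdot2^{21}\pi^5T_*$ at $T_*$ and by $-3\cdot2^{16}\pi^5T_C$ at $T_C$. Neither transition is of Kosterlitz-Thouless type.

Can a temperature-dependent Wilson line smooth out the first transition? Let $A(T)$ be tachyon-free near $T_*$ and continuous there. By Section 4 we may write $A=A_*+\varepsilon$, with $\varepsilon\to0$ as $y\to1$. From (\ref{heron}), the winding scalars have
\beq
m_v^2=\frac{u_v\,(u_v+4y)}{2y^2},\qquad u_v=2v\cdot\varepsilon+\varepsilon^2+(y-1)^2 .
\eeq
Absence of tachyons requires $u_{\pm v}\ge0$, that is, $2|v\cdot\varepsilon|\le\varepsilon^2+(y-1)^2$ for all $v$. Since the $v$ span $\R^{16}$,
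\beq
\varepsilon=O\big((y-1)^2\big).
\label{tangent}
\eeq
Thus $u_v=O((y-1)^2)$, while $u_v+u_{-v}\ge2(y-1)^2$. There are therefore constants $c_\pm>0$ such that, near $y=1$,
\beq
c_-|y-1|^9\le\sum_vm_v^9\le c_+|y-1|^9 .
\label{pinch}
\eeq
The other states massless at $(1,A_*)$ have $w=0$ and masses $O(|\varepsilon|)$. They contribute $O(|y-1|^{18})$ to the sum in (\ref{local}).

Suppose now that $A(T)$ and $F(T,A(T))$ were both nine times continuously differentiable near $T_*$. Then (\ref{local}) and (\ref{pinch}) would give $\sum_vm_v^9=c\,(y-1)^9+o(|y-1|^9)$ for some constant $c$. This contradicts (\ref{pinch}) on one side of $y=1$. {\em Along any tachyon-free path, either the Wilson line or the free energy fails to be of class $C^9$ at $T_*$.}

\section{The Sign of the Entropy}

By (\ref{local}) and (\ref{tangent}), every such path has the same $F(T_*)$ and the same $S(T_*)$ as the constant path. It makes no difference whether the entropy is computed along the path or at fixed $A$. We now prove that
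\beq
F(T_*)>0,\qquad S(T_*)<0 .
\label{signs}
\eeq
We fold the modular integral with the Fricke involution, a device introduced into the cosmological constant problem by Moore \cite{moore}. Every horizontal slice of the folded domain will turn out to contribute with the same sign.

For $E_8\oplus E_8$, the sum $\sum_\Gamma e^{2\pi iA_*\cdot P}q^{P^2/2}$ equals $\frac14(\theta_3^8+\theta_4^8-\theta_2^8)^2=\theta_3^8\theta_4^8$. For $D_{16}^+$ the spinor coset cancels, and the answer is again $\theta_3^8\theta_4^8$. Poisson summation gives $\sum_{\Gamma+A_*}q^{\delta^2/2}=\theta_2^8\theta_3^8$. For odd $w$, the class is $O$ exactly when $\delta^2+2kw$ is odd. Resumming over $k$, we find for both strings
\beq
Z=\frac{R}{\sqrt{\tau_2}}\ \frac{\theta_3^8\theta_4^8\bar\theta_2^4\,\Theta_{10}+\theta_2^8\theta_3^8\bar\theta_4^4\,\Theta_{01}-\theta_2^8\theta_4^8\bar\theta_3^4\,\Theta_{11}}{\eta^{24}\bar\eta^{12}} ,
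\label{Z}
\eeq
where $\Theta_{ab}$ is the sum of $e^{-\pi R^2|m+w\tau|^2/\tau_2}$ over integers $m\equiv a$, $w\equiv b$ mod 2. The three terms form one modular orbit, so we may integrate the first over a fundamental domain of $\Gamma_0(2)$. Define
\[
\chi=\frac{\theta_3^8\theta_4^8}{\eta^{24}}=\frac{\eta(\tau)^8}{\eta(2\tau)^{16}},\qquad
\psi=\frac{\theta_2^4}{\eta^{12}}=\frac{16\,\eta(2\tau)^8}{\eta(\tau)^{16}} .
\]
Under $\tau\to-1/2\tau$ we have $\chi\to\tau^{-4}\psi$ and $\psi\to\tau^{-4}\chi/16$. Hence $\tau_2^{-4}\chi\bar\psi$ goes into its complex conjugate. A fundamental domain of $\Gamma_0(2)$ consists of ${\cal D}=\{|\tau_1|\le\frac12,\ |\tau|^2\ge\frac12\}$ and its image, and the integral converges at each cusp separately. Therefore
\beq
F=\frac{8}{(2\pi)^{10}}\int_{\cal D}\frac{d^2\tau}{\tau_2^6}\,\Phi K,
\label{folded}
\eeq
where
\[
\Phi=-\tfrac1{16}{\rm Re}\,(\chi\bar\psi),\qquad K=\Theta_{10}(\tau)+\Theta_{10}(-1/2\tau).
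\]
Differentiating a level-matched term costs one power of $\tau_2$, which preserves convergence. So $T\partial_TF$ is given by (\ref{folded}) with $K$ replaced by $K'=-y\partial_yK$. Both kernels are positive, term by term. Write $q=re^{ix}$ and $\lambda=-\ln r$. By reflection symmetry we may take $0\le x\le\pi$.

Consider first $\tau_2<\sqrt7/4$. In this part of ${\cal D}$ we have $x>\pi/2$ and $r\le e^{-\pi}<0.044$. The product $\chi\bar\psi$ is a positive multiple of
\[
\frac{\eta(\tau)^{24}}{\eta(2\tau)^{24}}=q^{-1}\prod_{n\ge1}(1+q^n)^{-24}.
\]
Thus $\Phi$ has the sign of $-\cos\phi$, where $\phi=x+24\sum_n\arg(1+q^n)$. We use
\[
|\arg(1+q^n)|\le\frac{nr^n\sin x}{1-r},\qquad \arg(1+q)\ge\frac{r\sin x}{1+r}.
\]
The terms with $n\ge2$ total at most $0.11\,r\sin x$, so $\phi\ge x$. Also $\phi-x\le24r/(1-r)^3<1.22$. Hence $\pi/2<\phi<3\pi/2$, and $\Phi>0$ pointwise.

Now let $\tau_2\ge\sqrt7/4$, so that $r<0.016$ and $\lambda>4.13$. For a cosine series in $x$, let $\|\cdot\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. We have
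\[
\tfrac1{16}\,q\chi\bar\psi=\prod_{n\ge1}\frac{(1-q^{2n-1})^8}{(1-q^{2n})^8}\,\frac{(1+\bar q^{\,n})^8}{(1-\bar q^{\,n})^8}.
\]
Degree by degree, this is majorized by $\prod(1-r^n)^{-24}=1+24r+324r^2+\cdots$, which is below $1.483$ at $r=0.016$. It follows that
\beq
\Phi=-\frac{\cos x}{r}+8-16\cos2x+\Phi_1,\qquad\|\Phi_1\|<6.2 .
\label{Phi}
\eeq
The constant term of $\Phi_1$ comes from degrees three and higher, so it is smaller than $1.1$ in absolute value.

Poisson summation gives the Fourier series of the kernel:
\begin{align*}
K=\frac{\sqrt{2\tau_2}}{y}\Big[&\frac12\sum_{j,\,l}(-1)^j\,r^{\,y^2l^2+j^2/4y^2}\cos jlx\\
&+\frac1{\sqrt2}\sum_{j,\ l\ {\rm odd}}r^{\,(y^2l^2+j^2/y^2)/2}\cos jlx\Big].
\end{align*}
Set $y=1$ and drop the prefactor. To obtain $K'$, insert $1+\lambda(2l^2-j^2/2)$ in the first sum and $1+\lambda(l^2-j^2)$ in the second.

The constant term of $K$ is at least $\frac12-r^{1/4}+\sqrt2\,r^{1/2}>0.32$. The constant term of $K'$ is at least $\frac12$. Indeed, its $j=0$ terms are positive, and its remaining terms form the series $\sum_{j\ge1}(-1)^{j+1}(\lambda j^2/2-1)r^{j^2/4}$, which alternates and decreases. The coefficients of $\cos x$ are
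\[
2\sqrt2\,r-2r^{5/4}\qquad{\rm and}\qquad2\sqrt2\,r-(2+3\lambda)\,r^{5/4}.
\]
Since $(2+3\lambda)r^{1/4}<5.2$, both are at most $2\sqrt2\,r$ in absolute value.

The higher harmonics begin with terms of size $2r^2$ and $2\sqrt2\,r^{5/2}$. After these come at most $4(n+1)$ terms, each of size at most $2\sqrt2\,r^E$, with $E$ in each interval $[n,n+1)$, $n\ge3$. Passing to $K'$ multiplies a term of exponent $E$ by at most $1+2\lambda E$. Divided by $r$, these bounds increase with $r$. Evaluating them at $r=0.016$ shows that the higher harmonics have norm below $0.1\,r$ for $K$ and below $2r$ for $K'$. On each slice, both kernels are therefore positive multiples of a function $1+\kappa$, where $\kappa$ has zero mean and $\|\kappa\|<10r$.

Write $\Phi(1+\kappa)=\sum_nc_n\cos nx$. From (\ref{Phi}),
\begin{align*}
c_0&\ge6.9-\tfrac12\,(r^{-1}+6.2)\,10r>1,\\
-c_1-\sum_{n\ge2}|c_n|&\ge r^{-1}-22.2-(r^{-1}+30.2)\,10r>25 .
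\end{align*}
The slice is an interval $x_0\le x\le\pi$ with $0\le x_0<\pi$. Using $|\sin nx_0|\le n\sin x_0$,
\[
\int_{x_0}^\pi\Phi(1+\kappa)\,dx\ \ge\ c_0(\pi-x_0)+\sin x_0\Big(-c_1-\sum_{n\ge2}|c_n|\Big)>0 .
\]
This proves (\ref{signs}). We remark that the case of a constant kernel proves, without numerical integration, the known positivity of the $O(16)\times O(16)$ cosmological constant \cite{agm}.

At low temperature, (\ref{free}) unfolds into an absolutely convergent sum over single-string states \cite{torus}. The Wilson line multiplies its terms by phases, so $|F(T,A)|\le|F(T,0)|=O(T^{10})$. Non-negative specific heat would make $F$ concave in $T$, and hence nowhere positive. This contradicts (\ref{signs}). {\em No Wilson line $A(T)$ gives either ten-dimensional string a tachyon-free gas with non-negative specific heat throughout $0<T\le T_*$.} There is no conflict with \cite{bps}, whose bounds concern $A=0$.

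\section{The Hagedorn-free Gas below Ten Dimensions}

For $d\ge1$ the congruence in (\ref{TH}) makes the problem a Diophantine one, reminiscent of the twisted circles of \cite{kmm}. Fix any Narain lattice. {\em The Hagedorn-free Wilson lines form a closed subset of the $(16+2d)$-dimensional torus, of Hausdorff dimension strictly less than $16+2d$.}

The set is closed because having a tachyon is an open condition. For its dimension we use the following theorem of Kleinbock and Mirzadeh \cite{km}. Let $X$ be the quotient of a semisimple group without compact factors by an irreducible non-uniform lattice. Let $g_t$ be an unbounded Ad-diagonalizable flow, with unstable horospherical subgroup $U$. Then for any $\xi\in X$ and any non-empty open ${\cal O}\subset X$, the elements $u\in U$ with $g_tu\xi\notin{\cal O}$ for all $t\ge0$ form a set of dimension less than $\dim U$.

The charges $(P,n,w)$ in the classes $V$ and $O$ form an integral lattice $\xi$ with norm $P^2+2nw$. Its stabilizer in $G=SO_0(17+d,1+d)$ is a non-uniform lattice, because the form is rational and isotropic. Take $X=G\xi$. The maps (\ref{charges}) are
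\[
u_A:(P,n,w)\mapsto(\delta,k,w),\qquad g_t:(\delta,k,w)\mapsto(\delta,e^tk,e^{-t}w),
\]
with $y=e^{-t}$. They satisfy $g_tu_Ag_{-t}=u_{e^tA}$, and the $u_A$ form the group $U$. The tachyons of Section 3 are the vectors of norm one with $\delta_R^2+p_R^2<1$. Lattices containing such a vector form a non-empty open subset ${\cal O}$ of $X$. The orbit $g_tu_A\xi$ of a Hagedorn-free Wilson line avoids ${\cal O}$, and the claim follows.

Although this set is small, it contains gases much better behaved than any in ten dimensions. Compactify the $E_8\times E_8$ string on a spatial circle of circumference $2L$, with no spatial Wilson line. Let the thermal holonomy consist of the gauge Wilson line $A_*/2$, a translation halfway around the circle, and a $B$-field flux to be fixed below. Similar geometric holonomies were used for type II strings in \cite{akpt}. {\em For all sufficiently large $L$, this gas has real analytic free energy and positive entropy at every $T>0$.}

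Every odd winding sector has $\delta_L^2+\delta_R^2\ge L^2/4\pi^2$. Once this exceeds 3, the gas is Hagedorn-free by (\ref{TH}). The Euclidean two-torus has a basis consisting of the cycles $(2\beta,0)$ and $(\beta,L)$. Fermions are periodic on the first, which carries the Wilson line $A_*$. This cycle defines the supersymmetric $SO(16)\times SO(16)$ theory of \cite{ginsparg}. Its states have $\delta\in\Gamma+wA_*$, where $\Gamma$ now denotes $E_8\oplus E_8$, together with $k+A_*\cdot\delta\in\Z$ and
\[
m^2=X+Y-2,\qquad X=\frac{k^2}{2y^2}+2w^2y^2,\qquad Y=\delta^2+2N+2\bar N .
\]
Level matching is $\delta^2+2kw+2N-2=2\bar N$. Unfolding along the second cycle \cite{torus} gives
\beq
-F=TL\sum_{l>0\ {\rm odd}}\ \sum_s\sigma_s\,\varphi_l(m_s),
\label{nine}
\eeq
where bosons and fermions are added with the same sign, and
\[
\varphi_l(m)=\int_0^\infty\frac{dt}{t}\,\frac{e^{-l^2L^2/4t-tm^2}}{(4\pi t)^{9/2}}.
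\]
The phase $\sigma_s$ is the product of the half translation $e^{i\pi k}$, the gauge holonomy $e^{i\pi A_*\cdot\delta}$, and a factor $e^{2\pi ibw}$ controlled by the $B$-field. We choose $b=0$, so that $\sigma_s=(-1)^{k+A_*\cdot\delta}$. Now split $F=F_1+F_2+F_3$ as follows.

The part $F_1$ comes from $w=0$, $Y=2$. For half-integer $k$ the phases cancel in pairs. For integer $k$, the 24 oscillator states and 224 roots have total weight $(24+168-56)(-1)^k=136\,(-1)^k$. Resumming over $k$,
\[
-F_1={\rm const}\cdot L\sum_{l,\,j>0\ {\rm odd}}(j^2\beta^2+l^2L^2)^{-5},
\]
with a positive constant. The part $F_2$ comes from $k=0$, $w\ne0$, $Y=2$. The total weight $n_w$ is again 136 for even $w$. For odd $w$ the 256 vectors $v$ give $n_w=200-56=144$. Including the 16 right-moving ground states,
\[
-F_2=16\,TL\sum_{l>0\ {\rm odd}}\ \sum_{w\ne0}n_w\,\varphi_l\big(\sqrt2\,|w|\,T_*/T\big).
\]
Every term of $-F_1$ and $-F_2$ increases with $T$, so their entropies $S_1$ and $S_2$ are sums of positive terms.

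Below, $c$ and $c'$ are positive constants independent of $\beta$ and $L$. For $\beta\ge L$, keep the term $l=j=1$ of $S_1$. For $1/L\le\beta\le L$, keep its terms with $l=1$ and $L\le j\beta\le4L$. For $\beta\le1/L$, keep the terms of $S_2$ with $l=1$ and mass at most $1/L$. This gives
\beq
S_1+S_2\ \ge\ \begin{cases}cL\beta^{-9},&\beta\ge L,\\ cL^{-8},&1/L\le\beta\le L,\\ cL^{-9}\beta^{-1},&\beta\le1/L .\end{cases}
\label{main}
\eeq

All remaining states have $m\ge1$. Indeed, if $kw=0$ then level matching gives $Y\ge6$. If $kw\ne0$, use $X\ge2|kw|$: either $\delta^2\ge2$ and $X\ge1$, or $\delta=0$, in which case $w$ is even, $k$ is an integer and $X\ge4$. Consequently $m^2\ge(X+Y)/3$ and $|T\partial_Tm|\le3m$. We also have $\varphi_l+m|\varphi_l'|\le c'e^{-lLm/2}$, and the number of gauge and oscillator states at given $Y$ is at most $c'e^{c'\sqrt Y}$. Summing over all states, for large $L$,
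\[
|S_3|\le c'(\beta+\beta^{-1})\,e^{-cL}.
\]
For $\beta\ge L$ this improves to $|S_3|\le c'e^{-c\beta}$. The states with $w\ne0$ obey that bound because $X\ge2y^2$. For those with $w=0$, resum over $k$ as in $F_1$. Only odd $j$ occur, and a state of ten-dimensional mass $M\ge2$ contributes terms bounded by $c'L\exp(-\frac12M\sqrt{j^2\beta^2+l^2L^2})$.

For large $L$ these bounds lie below (\ref{main}) in all three ranges, so $S>0$ everywhere. The same estimates give locally uniform convergence of (\ref{nine}) for complex $y$ near the positive axis. No state is massless at an isolated temperature, so each term is analytic there. Hence $F$ is real analytic, as claimed.

The example also shows that the bound $T_H<T_*$ in (\ref{TH10}) has no analog in nine dimensions. A small enough change of its holonomy still excludes all windings up to any given $w_0$ from (\ref{TH}), so that $T_H\ge w_0T_*/(1+\sqrt2)$. Almost every such change makes $T_H$ finite. Finite Hagedorn temperatures can therefore be arbitrarily high.

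\section{Conclusions}

In ten dimensions the heterotic gas has one way past its Hagedorn temperature. The Wilson line must reach the $SO(16)\times SO(16)$ deep hole at $T_*$, where the free energy is singular and the entropy negative. This happens because the covering radius of both gauge lattices is exactly $\sqrt2$, the distance needed to lift the winding tachyon. With one compact spatial circle there is room to avoid both the singularity and the negative entropy.

Several questions remain open. We have not produced a Hagedorn-free gas with positive specific heat at all temperatures in any dimension. The exact dimension of the Hagedorn-free set for $d\ge1$ is undetermined. It would also be of interest to extend the argument of Section 6 to general Wilson lines of the $O(16)\times O(16)$ string, where the sign of the potential has been studied numerically \cite{fgps}. Finally, interactions will shift the masses of the 512 scalars at $T_*$, and their effect on the transition lies beyond the free gas treated here.

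\end{document}
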